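\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\D{\Delta}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\m{\mathfrak m}
\def\kk{\mathrm k}
\def\h{\widetilde H}
\newcommand{\step}[1]{\vskip0.5em\noindent{\bf #1.}}

\begin{document}

\title[Edge ideals with arbitrary edge weights]{Depth and regularity of edge ideals with arbitrary edge weights}
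\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a recursive formula for the depth and regularity of the edge ideal of any graph with any positive edge weights. For cochordal and, more generally, weakly chordal graphs we obtain purely combinatorial recursions, which cover all fillings of Young diagrams and skew Young diagrams. This extends the depth formula of Hoang and Vu for tableau ideals and corrects their regularity formula, which can fail when an entry is repeated in a row or a column. We also show that both invariants are NP-hard to compute for tableau ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $G$ be a simple graph on a set $V$ of $n$ vertices and let $w:E(G)\to\ZZ_{>0}$ be a weight function. Paulsen and Sather-Wagstaff \cite{PS} attached to the edge-weighted graph $G_w$ the ideal
$$I(G_w)=\big((x_ux_v)^{w(uv)}\mid uv\in E(G)\big)$$
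of the standard graded ring $S=\kk[x_v\mid v\in V]$, where $\kk$ is a field. A filling $Y$ of a Young diagram, or of a skew Young diagram, by positive integers is an edge-weighted graph: the vertices are the rows and columns, the edges are the boxes, and the weights are the entries. The resulting ideals $I(Y)$ are the {\it tableau ideals} and {\it skew tableau ideals} of Hoang and Vu \cite{HV1,HV2}. They generalize the Ferrers ideals of Corso and Nagel \cite{CN}.

For $A\subseteq V$, let $G[A]$ be the induced subgraph with the inherited weights, let $S_A=\kk[x_v\mid v\in A]$, and put
$$d(A)=\depth S_A/I(G[A]_w),\qquad \rho(A)=\reg S_A/I(G[A]_w).$$
If $G[A]$ has no edges, then $d(A)=|A|$ and $\rho(A)=0$. Suppose that $G_w$ is a filling of a Young diagram with at least two boxes and smallest entry $\omega$. A box is {\it minimal} if its entry is $\omega$ and no other box weakly above and weakly to the left of it has entry $\omega$. The main theorems of \cite{HV1}, whose arXiv version we refer to throughout, state that the row $u$ and the column $v$ of a minimal box satisfy
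\begin{align}
d(V)&=\min\{d(V-u),\,d(V-v)\},\label{eq_HV_depth}\\
\rho(V)&=\omega-1+\max\{\rho(V-u),\,\rho(V-v)\}.\label{eq_HV_reg}
\end{align}
Other exact formulae concern stars, integrally closed paths and cycles, and trees with increasing weights; see \cite{ZDCL,HLTZ} and the references there. Resolutions for weighted complete bipartite graphs are studied in \cite{KRS}, and the unmixed and the sequentially Cohen-Macaulay skew tableau ideals are classified in \cite{HV2}.

In this paper, we prove a recursion for $d$ and $\rho$ with no hypothesis on the graph or on the weights. We recover \eqref{eq_HV_depth} in greater generality. We also find that \eqref{eq_HV_reg} is false for some fillings, and we give the formula that replaces it.

To state the results, we need some terminology. We write $\D(G)$ for the complex of independent sets of $G$. A {\it biclique} is a complete bipartite subgraph, not necessarily induced, with both sides non-empty. A spanning subgraph $H$ of $G$ with at least one edge is {\it light of weight $\omega$} if all its edges have weight $\omega$ and every other edge of $G$ that meets an edge of $H$ has weight greater than $\omega$. For instance, the edges of minimum weight form a light subgraph. Let $A$ be an independent set of $H$, and let $W=V\setminus N_H[A]$ be the set of vertices that are neither in $A$ nor adjacent in $H$ to a vertex of $A$. For $r\ge0$, we call $(A,r)$ an {\it admissible pair} if the restriction map
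$$\h^{r-1}(\D(H[W]);\kk)\longrightarrow \h^{r-1}(\D(G[W]);\kk)$$
is nonzero. This condition involves only the unweighted graphs $H\subseteq G$.

\begin{thm}\label{thm_main}
Let $G_w$ be any edge-weighted graph with at least one edge, and let $H$ be a light subgraph of weight $\omega$. Then
\begin{align*}
\depth S/I(G_w)&=\min\{\,r+d(A)\mid (A,r)\text{ is admissible}\,\},\\
\reg S/I(G_w)&=\max\{\,r+(\omega-1)|V\setminus A|+\rho(A)\mid (A,r)\text{ is admissible}\,\}.
\end{align*}
\end{thm}

Since $A\neq V$, the recursion terminates. Some homological input is unavoidable, because both invariants can depend on $\kk$ even when $w=1$. It disappears when $H$ has one edge.

\begin{cor}\label{cor_edge}
Let $G_w$ be any edge-weighted graph. Let $uv$ be an edge whose weight $\omega$ is smaller than the weight of every other edge containing $u$ or $v$. Then \eqref{eq_HV_depth} holds, and
$$\rho(V)=\omega-1+\max\{\rho(V-u),\ \rho(V-v),\ \omega+\rho(V-u-v)\}.$$
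\end{cor}

The homological input also disappears, for all weights, when $G$ is {\it cochordal}, that is, when the complement $\overline G$ has no induced cycle of length at least four. The graphs of Young diagrams are cochordal \cite{CN}.

\begin{thm}\label{thm_cochordal}
Let $G$ be a cochordal graph with at least one edge and let $w$ be arbitrary. Let $H$ consist of the edges of minimum weight $\omega$, and let $\beta$ be the largest number of vertices of a biclique of $H$. Then
\begin{align*}
d(V)&=\min\Big\{n+1-\beta,\ \min_C d(V\setminus C)\Big\},\\
\rho(V)&=\max\Big\{(\omega-1)\beta+1,\ \max_C\big((\omega-1)|C|+\rho(V\setminus C)\big)\Big\},
\end{align*}
where $C$ runs over the minimal vertex covers of $H$. Conversely, a graph for which the second formula holds for all $w$ is cochordal.
\end{thm}

For a filling, $C$ is an inclusion-minimal set of rows and columns covering all entries $\omega$. So all the smallest entries are removed at once. The next statement tells what remains true when they are removed one at a time.

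\begin{cor}\label{cor_two_terms}
In the setting of Theorem \ref{thm_cochordal}, assume that $G$ has at least two edges, and let $uv\in E(H)$.
\begin{enumerate}
\item The inequality $\le$ holds in \eqref{eq_HV_reg}. Equality holds if $uv$ meets no other edge of $H$.
\item Assume that $N_G(z)\subseteq N_G[u]$ for all $z\in N_H(v)$, and $N_G(z)\subseteq N_G[v]$ for all $z\in N_H(u)$. Then \eqref{eq_HV_depth} holds.
\end{enumerate}
\end{cor}

Every minimal box satisfies the hypothesis of (2), since the rows and columns of a Young diagram are nested. By (1), formula \eqref{eq_HV_reg} is correct when no entry is repeated in a row or a column. It is not correct in general.

\begin{exam}\label{exam_small}
The fillings
$$Y=\begin{ytableau}3&5&5\\2&5\\2&4\end{ytableau}\qquad\qquad Y'=\begin{ytableau}3&5&5\\2&4\\2&5\end{ytableau}$$
define the same ideal up to renaming two variables. Write a filling by listing its rows. Both \eqref{eq_HV_reg} and Theorem \ref{thm_cochordal} give
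\begin{gather*}
\rho(355)=15,\qquad \rho(55/5)=13,\qquad \rho(55/4)=\rho(55/5/4)=\rho(55/4/5)=16,\\
\rho(355/24)=17,\qquad \rho(355/25)=16.
\end{gather*}
The minimal box of $Y$ and of $Y'$ is $(2,1)$. Thus \eqref{eq_HV_reg} gives $1+\max\{17,16\}=18$ for $Y$, but $1+\max\{16,16\}=17$ for $Y'$. By Theorem \ref{thm_cochordal}, the regularity is $\max\{4,\,1+16,\,2+15\}=17$. Hence $Y$ is a counterexample to Lemma 4.5, Theorem 1.4 and the regularity part of Theorem 1.6 of \cite{HV1}. Example \ref{exam_symmetric} shows that no other rule for choosing a smallest entry can repair \eqref{eq_HV_reg}.
\end{exam}

Next, a graph $G$ is {\it weakly chordal} if neither $G$ nor $\overline G$ has an induced cycle of length at least five. This class contains forests, chordal graphs, cochordal graphs, and the graphs of all skew Young diagrams. Let $V^\circ$ be the set of non-isolated vertices of $G$. For $p\in V^\circ$ and $X\subseteq V^\circ$, put
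$$m(p)=\min_{q\in N_G(p)}w(pq),\quad L(p)=\{q\in N_G(p)\mid w(pq)=m(p)\},\quad \mu(X)=\sum_{v\in X}(m(v)-1).$$
As in the work of Kimura \cite{Ki}, we consider pairwise vertex-disjoint bicliques $B_1,\ldots,B_r$ having edges $e_i\in E(B_i)$ that form an induced matching of $G$. We call such bicliques {\it strongly disjoint}. Let $R(G)$ be the set, possibly empty, of all $r$ such that $V^\circ$ is covered by $r$ strongly disjoint bicliques.

\begin{thm}\label{thm_weakly_chordal}
Let $G$ be weakly chordal and let $w$ be arbitrary. Then
\begin{align*}
d(V)&=\min\Big(\{r+|V\setminus V^\circ|\mid r\in R(G)\}\cup\{d(V\setminus L(p))\mid p\in V^\circ\}\Big),\\
\rho(V)&=\max\Big(\{r+\mu(V^\circ)\mid r\in R(G)\}\cup\{\mu(L(p))+\rho(V\setminus L(p))\mid p\in V^\circ\}\Big).
\end{align*}
In particular, the depth and regularity of $S/I(G_w)$ do not depend on $\kk$.
\end{thm}

These recursions may have exponentially many branches. Unless $\mathrm P=\mathrm{NP}$, they cannot be replaced by polynomial-time algorithms, even for Young diagrams.

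\begin{thm}\label{thm_NP}
Given a filling $Y$ of a Young diagram and an integer $s$, it is NP-complete to decide whether $\depth S/I(Y)\le s$, and also whether $\reg S/I(Y)\ge s$. This remains true if all entries are $2$ or $3$ and there are only three distinct row lengths.
\end{thm}

We now outline the proof of Theorem \ref{thm_main}. The arguments of \cite{HV1} use the degree complexes, which compute local cohomology. We compare these with the complexes that compute Betti numbers.
\begin{enumerate}
\item In Proposition \ref{prop_persistent}, we show that the depth and the regularity are each detected by a cohomology class that survives the restriction from a Betti complex to a degree complex.
\item In Lemma \ref{lem_join}, we show that a light subgraph splits the Betti complex as a join. One factor comes from $H$ and the other from a smaller weighted graph.
\item The K\"unneth formula turns a surviving class into an admissible pair.
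\end{enumerate}
The comparison matters because $H$ can be any bipartite graph, even for a rectangular filling. The restriction map discards the cohomology of $H$ that is not seen by $G$.

The paper is organized as follows. Section \ref{sec_pre} introduces the two kinds of complexes. Section \ref{sec_general} proves Theorem \ref{thm_main}. Section \ref{sec_cochordal} treats cochordal graphs and tableau ideals, and Section \ref{sec_weakly} treats weakly chordal graphs and skew tableau ideals.

\section{Preliminaries}\label{sec_pre}

In this section, we collect some facts on graphs and complexes. We then express the depth and regularity of $S/I$, where $I=I(G_w)$, in terms of exponents.

\subsection{Graphs and simplicial complexes}
We write $N_G(v)$ for the set of neighbours of $v$, and $N_G[v]=N_G(v)\cup\{v\}$. Cohomology has coefficients in $\kk$. Cones and the void complex are acyclic, and $\h^{-1}(K)\ne0$ if and only if $K=\{\emptyset\}$. The K\"unneth formula for a join reads
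\begin{equation}\label{eq_Kunneth}
\h^{j-1}(K*K')\cong\bigoplus_{s+r=j}\h^{s-1}(K)\otimes\h^{r-1}(K'),
\end{equation}
and it is natural in $K$ and $K'$. Note that $\h^0(\D(G))\neq0$ if and only if $\overline G$ is disconnected, that is, $V$ is the vertex set of a biclique.

\begin{thm}[Fr\"oberg \cite{Fr}]\label{thm_Froberg}
The following are equivalent: $G$ is cochordal; the unweighted edge ideal satisfies $\reg S/I(G)\le1$; $\h^q(\D(G[W]))=0$ for all $q\ge1$ and all $W\subseteq V$.
\end{thm}

The multigraded Betti numbers of $I(G[A]_w)$ are those of $I$ in the degrees supported on $A$ \cite[Lemma 4.4]{HHZ}. By the Auslander-Buchsbaum formula, we get

\begin{lem}\label{lem_restriction}
For $A\subseteq V$, we have $d(V)\le d(A)+|V\setminus A|$ and $\rho(V)\ge\rho(A)$.
\end{lem}

\subsection{Exponents and their complexes}
An {\it exponent} is a vector $\ba\in(\NN\cup\{\infty\})^V$, where $0\in\NN$. We put
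$$F_\ba=\{v\mid a_v=\infty\},\qquad D_\ba=V\setminus F_\ba,\qquad |\ba|=\sum_{v\in D_\ba}a_v.$$
We call $\ba$ {\it standard} if $\min\{a_u,a_v\}<w(uv)$ for every edge $uv$. For $\sigma\subseteq V$, let $\ba+1_\sigma$ and $\ba+\infty_\sigma$ be obtained by adding $1$, respectively $\infty$, to the entries indexed by $\sigma$. The {\it Betti complex} and the {\it degree complex} of $\ba$ are
$$K_\ba=\{\sigma\subseteq D_\ba\mid \ba+1_\sigma\text{ is standard}\},\qquad \D_\ba=\{\sigma\subseteq D_\ba\mid \ba+\infty_\sigma\text{ is standard}\}.$$
Both are void unless $\ba$ is standard. The restriction $\ba|A$ is always regarded as an exponent for $G[A]$. Thus
\begin{equation}\label{eq_inclusions}
\D_\ba\subseteq K_\ba\subseteq K_{\ba|D_\ba}.
\end{equation}
Finally, let $U_\ba=\{u\in V\mid a_v\ge w(uv)\text{ for some }v\in N_G(u)\}$. Part (1) of the next lemma is a form of \cite[Lemma 2.13]{HV1}.

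\begin{lem}\label{lem_basic}
Let $\ba$ be a standard exponent.
\begin{enumerate}
\item We have $U_\ba\subseteq D_\ba$ and $\D_\ba=\D(G[D_\ba\setminus U_\ba])$.
\item If $K_\ba$ is not acyclic and $v\in D_\ba$, then $a_v+1$ is the weight of an edge containing $v$.
\item If $V\neq\emptyset$ and $F_\ba=\emptyset$, then $K_\ba$ has a vertex.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $a_v\ge w(uv)$, then $a_u<w(uv)$, so $U_\ba\subseteq D_\ba$. The exponent $\ba+\infty_\sigma$ is standard exactly when $\sigma$ is independent and misses $U_\ba$.

(2) Otherwise, replacing $a_v$ by $a_v+1$ changes none of the inequalities $a_v<w(uv)$. Then $K_\ba$ is a cone over $v$.

(3) Increasing a largest entry of $\ba$ changes none of the numbers $\min\{a_u,a_v\}$.
\end{proof}

\subsection{Depth and regularity}

\begin{defn}
A pair $(\ba,j)$ is {\it persistent} if the restriction map $\h^{j-1}(K_{\ba|D_\ba})\to\h^{j-1}(\D_\ba)$ is nonzero.
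\end{defn}

For a persistent pair, $\ba$ is standard, all three complexes in \eqref{eq_inclusions} have nonzero $\h^{j-1}$, and the map $\h^{j-1}(K_\ba)\to\h^{j-1}(\D_\ba)$ is nonzero.

The next proposition combines the formulae of Hochster \cite{Hoc} and Takayama \cite{Ta} with the known relation between extremal Betti numbers and local cohomology \cite{BCP}. Degree complexes are used to compute regularity in \cite{MNPTV,HV1}. We give a proof because we need the restriction map itself.

\begin{prop}\label{prop_persistent}
Let $G_w$ be an edge-weighted graph.
\begin{enumerate}
\item If $\h^{j-1}(K_\ba)\ne0$ or $\h^{j-1}(\D_\ba)\ne0$, then $d(V)\le|F_\ba|+j$ and $\rho(V)\ge|\ba|+j$.
\item There is a persistent pair with $d(V)=|F_\ba|+j$, and there is one with $\rho(V)=|\ba|+j$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $x_\tau=\prod_{v\in\tau}x_v$ and $E=H^n_\m(S)$, where $\m$ is the maximal homogeneous ideal. The module $E$ lives in degrees at most $-n$, and $E_{-n}=\soc E\cong\kk$ has multidegree $(-1,\ldots,-1)$. The \v Cech complex $\mathcal C$, with $\mathcal C^i=\bigoplus_{|\tau|=i}S[x_\tau^{-1}]$, is a flat resolution of $E$. Its subcomplex $\mathcal K$, with $\mathcal K^i=\bigoplus_{|\tau|=i}x_\tau^{-1}S$, is the Koszul resolution of $\soc E$. So the map $H^{n-t}(\mathcal K\otimes S/I)\to H^{n-t}(\mathcal C\otimes S/I)$ is the natural map
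$$\varphi_t:\Tor_t^S(S/I,\soc E)\longrightarrow\Tor^S_t(S/I,E)=H_\m^{n-t}(S/I).$$

Fix $\ba$, put $F=F_\ba$ and $D=D_\ba$, and let $\hat\ba\in\ZZ^V$ be obtained by replacing each $\infty$ by $-1$. Its total degree is $|\ba|-|F|$. In multidegree $\hat\ba$, the summand of $\mathcal K\otimes S/I$ indexed by $\tau$ is $\kk$ if $\tau=F\cup\sigma$ with $\sigma\in K_{\ba|D}$, and is zero otherwise. The same holds for $\mathcal C\otimes S/I$ with $\D_\ba$ in place of $K_{\ba|D}$. If we order $V$ with $F$ last, the differentials are the simplicial coboundary maps. Hence, for $t=|D|-j$, the component of $\varphi_t$ in multidegree $\hat\ba$ is the restriction map
\begin{equation}\label{eq_phi}
\h^{j-1}(K_{\ba|D})\longrightarrow\h^{j-1}(\D_\ba)=H_\m^{|F|+j}(S/I)_{\hat\ba}.
\end{equation}
Let $P$ be the minimal multigraded free resolution of $S/I$.

(1) For $\D_\ba$, the claim follows from \eqref{eq_phi}. For $K_\ba$, let $J\subseteq S_D$ be obtained from $I$ by setting $x_v=1$ for $v\in F$. Then $K_\ba=\{\sigma\subseteq D\mid x^{\ba|D}x_\sigma\notin J\}$. The same computation with the Koszul complex of $S_D$ gives
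$$\h^{j-1}(K_\ba)\cong\Tor^{S_D}_{|D|-j}(S_D/J,\kk)_{\ba|D+1_D}.$$
Setting $x_v=1$ for $v\in F$ amounts to inverting $x_F$ and taking the part of $\ZZ^F$-degree zero. So it turns $P$ into a $\ZZ^D$-graded free resolution of $S_D/J$. If $\h^{j-1}(K_\ba)\neq0$, it follows that $P_{|D|-j}$ has a generator of degree at least $|\ba|+|D|$. This gives both inequalities.

(2) The source of $\varphi_t$ is $P_t\otimes\soc E$, and each of its multidegrees has the form $\hat\ba$. The kernel of $\varphi_t$ consists of the elements that are boundaries in $P\otimes E$. If $t=\pd S/I$, there are no nonzero boundaries. So $\varphi_t\neq0$, and \eqref{eq_phi} gives a persistent pair with $|F_\ba|+j=n-t=d(V)$.

Now put $\rho=\rho(V)$, and let $t$ be the largest index such that $P_t$ has a generator of degree $t+\rho$. Then $P_{t+1}$ is generated in degrees at most $t+\rho$. So $(P_{t+1}\otimes E)_{t+\rho-n}$ lies in $P_{t+1}\otimes\soc E$, on which the differential vanishes because $P$ is minimal. Hence $\varphi_t$ is injective and nonzero in degree $t+\rho-n$. We obtain a persistent pair with $|F_\ba|+j=n-t$ and $|\ba|-|F_\ba|=t+\rho-n$. Adding these equalities gives $|\ba|+j=\rho$.
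\end{proof}

\section{Depth and regularity of edge-weighted graphs}\label{sec_general}

In this section, we prove Theorem \ref{thm_main}. We state the key lemma with hypotheses that pass to induced subgraphs.

\begin{lem}\label{lem_join}
Let $H$ be a spanning subgraph of $G$ whose edges all have weight $\omega$. Let $A$ be independent in $H$, let $W=V\setminus N_H[A]$, and let $\ba$ be an exponent. Assume that
\begin{enumerate}
\item every edge of $G$ that is not in $H$ and has an end outside $A$ has weight greater than $\omega$;
\item $a_v=\omega-1$ for $v\notin A$, and $a_v\ge\omega$ for every $v\in A$ that lies on an edge of $H$.
\end{enumerate}
Then $K_\ba=K_{\ba|A}*\D(H[W])$ and $\D_\ba\subseteq K_{\ba|A}*\D(G[W])$.
\end{lem}
\begin{proof}
Let $\sigma\subseteq D_\ba$. We test edge by edge whether $\ba+1_\sigma$ is standard. The edges of $G[A]$ require that $\sigma\cap A\in K_{\ba|A}$. The edges in (1) require nothing, since the entries outside $A$ are at most $\omega$. An end of an edge of $H$ has entry at least $\omega$ if and only if it lies in $A\cup\sigma$. So the edges of $H$ require that $A\cup\sigma$ be independent in $H$, that is, $\sigma\setminus A\in\D(H[W])$. This proves the equality. The inclusion follows because the faces of $\D_\ba$ belong to $K_\ba$ and are independent in $G$.
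\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $T$ be the set of vertices that lie on an edge of $H$. Since $H$ is light, condition (1) of Lemma \ref{lem_join} holds whenever $V\setminus A\subseteq T$. Under condition (2), we have
\begin{equation}\label{eq_degrees}
F_\ba=F_{\ba|A}\qquad\text{and}\qquad|\ba|=\big|(\ba|A)\big|+(\omega-1)|V\setminus A|.
\end{equation}

\step{Step 1} Every admissible pair gives a bound. Let $(A,r)$ be admissible. Then $\h^{r-1}(\D(H[W]))\neq0$, so $H[W]$ has no isolated vertex. Hence $V\setminus A\subseteq T$.

Let $(\bc,s)$ be a persistent pair for $G[A]$. The edges of $G[A]$ that meet $T$ have weight greater than $\omega$. By Lemma \ref{lem_basic}(2), $c_v\ge\omega$ for all $v\in A\cap T$. Extend $\bc$ to an exponent $\ba$ by setting $a_v=\omega-1$ for $v\notin A$. Lemma \ref{lem_join} and \eqref{eq_Kunneth} give $\h^{s+r-1}(K_\ba)\ne0$. By Proposition \ref{prop_persistent}(1) and \eqref{eq_degrees},
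$$d(V)\le r+|F_\bc|+s,\qquad \rho(V)\ge r+(\omega-1)|V\setminus A|+|\bc|+s.$$
Taking for $(\bc,s)$ each of the two pairs provided by Proposition \ref{prop_persistent}(2), we get
$$d(V)\le r+d(A),\qquad\rho(V)\ge r+(\omega-1)|V\setminus A|+\rho(A).$$

\step{Step 2} The bounds are attained. Let $(\ba,j)$ be a persistent pair for $G$. By Lemma \ref{lem_basic}(2), $a_v\ge\omega-1$ for all $v\in T$. Put
$$A=V\setminus\{v\in T\mid a_v=\omega-1\}.$$
Since $\ba$ is standard, $A$ is independent in $H$. By Lemma \ref{lem_join}, the nonzero map $\h^{j-1}(K_\ba)\to\h^{j-1}(\D_\ba)$ factors through
$$\h^{j-1}\big(K_{\ba|A}*\D(H[W])\big)\longrightarrow\h^{j-1}\big(K_{\ba|A}*\D(G[W])\big).$$
By the naturality of \eqref{eq_Kunneth}, we can write $j=s+r$ so that $\h^{s-1}(K_{\ba|A})\ne0$ and $(A,r)$ is admissible. Proposition \ref{prop_persistent}(1) for $G[A]$ and \eqref{eq_degrees} give
$$|F_\ba|+j\ge r+d(A),\qquad|\ba|+j\le r+(\omega-1)|V\setminus A|+\rho(A).$$
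We finish by taking for $(\ba,j)$ each of the two pairs provided by Proposition \ref{prop_persistent}(2).
\end{proof}

\begin{rem}\label{rem_small_r}
The pair $(A,0)$ is admissible if and only if $W=\emptyset$, that is, $V\setminus A$ is a minimal vertex cover of $H$. The pair $(A,1)$ is admissible if and only if $W$ is the vertex set of a biclique of $H$. Indeed, the two complexes have the same vertices, so the restriction map is injective on $\h^0$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor_edge}]
The spanning subgraph $H$ with the single edge $uv$ is light. For an admissible pair, $H[W]$ has no isolated vertex. So the admissible pairs are $(V-u,0)$, $(V-v,0)$ and $(V-u-v,1)$. Theorem \ref{thm_main} gives the formula for $\rho(V)$. The third pair is not needed for the depth, since $d(V-u)\le1+d(V-u-v)$ by Lemma \ref{lem_restriction}.
\end{proof}

\begin{exam}
Let $G_w$ be the path with consecutive edge weights $1,3,2,3$, and let $uv$ be its first edge. The three terms in Corollary \ref{cor_edge} are $6$, $6$ and $7$. So the third term cannot be omitted.
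\end{exam}

\section{Cochordal graphs and tableau ideals}\label{sec_cochordal}

In this section, we prove Theorem \ref{thm_cochordal} and its consequences. Unless stated otherwise:
\begin{enumerate}
\item $G$ is a cochordal graph with at least one edge, and $\omega$ is the minimum weight;
\item $H$ is the spanning subgraph formed by the edges of weight $\omega$;
\item $\beta$ is the largest number of vertices of a biclique of $H$.
\end{enumerate}

\begin{lem}\label{lem_j}
Every persistent pair $(\ba,j)$ has $j=1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_basic}(1) and Theorem \ref{thm_Froberg}, $j\le1$. Since $\ba$ is standard and $G$ has an edge, $D_\ba\ne\emptyset$. By Lemma \ref{lem_basic}(3), $K_{\ba|D_\ba}$ has a vertex, so $j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cochordal}]
By Theorem \ref{thm_main} and Remark \ref{rem_small_r}, the terms indexed by $C$ bound $d(V)$ from above and $\rho(V)$ from below. Let $B$ be the vertex set of a biclique of $H$ with $|B|=\beta$. The constant exponent $\omega-1$ for $G[B]$ has Betti complex $\D(H[B])$, which is disconnected. By Proposition \ref{prop_persistent}(1) and Lemma \ref{lem_restriction}, $d(V)\le n+1-\beta$ and $\rho(V)\ge(\omega-1)\beta+1$.

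For the reverse inequalities, let $(\ba,1)$ be a persistent pair. Put $D=D_\ba$ and $A=\{v\mid a_v\ge\omega\}$. Then $A$ is independent in $H$, and $a_v=\omega-1$ for $v\notin A$ by Lemma \ref{lem_basic}(2). Lemma \ref{lem_join}, applied to $G[D]$, gives
$$K_{\ba|D}=K_{\ba|(A\cap D)}*\D\big(H[D\setminus N_H[A\cap D]]\big).$$
This complex is disconnected. There are two cases.

\step{Case 1} $A\cap D=\emptyset$. Then $\D(H[D])$ is disconnected, so $|D|\le\beta$. Hence
$$|F_\ba|+1\ge n+1-\beta,\qquad|\ba|+1\le(\omega-1)\beta+1.$$

\step{Case 2} $A\cap D\ne\emptyset$. The first factor has a vertex by Lemma \ref{lem_basic}(3). A join of two complexes that both have vertices is connected, so $D\subseteq N_H[A\cap D]$. As $F_\ba\subseteq A$, we get $N_H[A]=V$. Thus $C=V\setminus A$ is a minimal vertex cover of $H$, and Lemma \ref{lem_join} for $G$ gives $K_\ba=K_{\ba|A}$. Since $\h^0(K_\ba)\neq0$, Proposition \ref{prop_persistent}(1) for $G[A]$ yields
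$$|F_\ba|+1\ge d(V\setminus C),\qquad|\ba|+1\le(\omega-1)|C|+\rho(V\setminus C).$$

Both formulae now follow from Proposition \ref{prop_persistent}(2) and Lemma \ref{lem_j}. Conversely, if a graph $G$ satisfies the regularity formula for $w=1$, then $\reg S/I(G)=1$. So $G$ is cochordal by Theorem \ref{thm_Froberg}.
\end{proof}

\begin{rem}\label{rem_constant}
If $w$ is constant, only Case 1 occurs, by Lemma \ref{lem_basic}(2). Then $d(V)=n+1-\beta$ and $\rho(V)=(\omega-1)\beta+1$.
\end{rem}

We next use Dirac's theorem \cite{Di}: in a chordal graph, an inclusion-minimal set of vertices separating two given vertices is a clique.

\begin{proof}[Proof of Corollary \ref{cor_two_terms}]
We proceed in two steps.

\step{Step 1} We prove $\ge$ in \eqref{eq_HV_depth} and $\le$ in \eqref{eq_HV_reg} by bounding each term of Theorem \ref{thm_cochordal}. Let $C$ be a minimal vertex cover of $H$, say with $u\in C$. Then $C-u$ is a minimal vertex cover of $H-u$. Hence
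$$d(V-u)\le d(V\setminus C),\qquad\omega-1+\rho(V-u)\ge(\omega-1)|C|+\rho(V\setminus C).$$
This follows from Theorem \ref{thm_cochordal} if $H-u$ has an edge, and from $C=\{u\}$ otherwise.

It remains to see that, after possibly exchanging $u$ and $v$,
$$d(V-u)\le n+1-\beta,\qquad\omega-1+\rho(V-u)\ge(\omega-1)\beta+1.$$
If $\beta\ge3$, fix a largest biclique of $H$. We may assume that $\{u\}$ is not one of its sides. Then $H-u$ has a biclique with at least $\beta-1$ vertices, and Theorem \ref{thm_cochordal} applies. If $\beta=2$, we may assume that $G-u$ has an edge. Then $\rho(V-u)\ge2\omega-1$ and $d(V-u)\le n-1$.

Together with Corollary \ref{cor_edge}, this proves (1).

\step{Step 2} Under the hypothesis of (2), we prove $d(V)\le d(V-u)$. By symmetry, this finishes the proof. The inequality is clear if $G-u$ has no edges. Otherwise, choose a persistent pair $(\ba,1)$ for $G-u$ with $d(V-u)=|F|+1$, where $F=F_\ba$. By Lemma \ref{lem_basic}(1), we can choose $p$ and $q$ in different components of $\overline G[D_\ba\setminus U_\ba]$. Choose a minimal set
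$$Z\subseteq F\cup U_\ba\cup\{u\}$$
separating $p$ from $q$ in $\overline G$. By Dirac's theorem, $Z$ is independent in $G$. Since $p,q\notin U_\ba$, each vertex of $F$ is adjacent in $\overline G$ to both of them. So $F\subseteq Z$.

Suppose that $u\in Z$. Then $v\notin Z$, and we claim that $N_H(v)\subseteq Z$. By the minimality of $Z$, the vertex $u$ has neighbours $p',q'$ in $\overline G$ lying in the components of $\overline G-Z$ that contain $p$ and $q$, respectively. Let $z\in N_H(v)$. As $N_G(z)\subseteq N_G[u]$, each of $p',q'$ is equal to $z$ or adjacent to $z$ in $\overline G$. This forces $z\in Z$.

Define a finite exponent $\bc$ for $G-F$ as follows. Put $c_z=0$ for $z\in(Z\cup\{u\})\setminus F$, and $c_z=a_z$ elsewhere. If $u\in Z$, replace $c_v$ by $\max\{a_v,\omega\}$. This replacement affects only the edges of $H$ at $v$, whose other ends lie in $Z$ by the claim. Hence $\bc$ is standard and $p,q\notin U_\bc$.

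If $z\in Z\cap U_\ba$, then $a_y\ge w(yz)$ for some neighbour $y\neq u$ of $z$. Since $Z$ is independent, $y\notin Z$. So $c_y\ge a_y$ and $z\in U_\bc$. If $u\in Z$, then $u\in U_\bc$ because $c_v\ge\omega$. Thus $Z\setminus F\subseteq U_\bc$, so $p$ and $q$ lie in different components of $\D_\bc$. By Proposition \ref{prop_persistent}(1), $d(V\setminus F)\le1$. By Lemma \ref{lem_restriction}, $d(V)\le|F|+1=d(V-u)$.
\end{proof}

\begin{exam}\label{exam_symmetric}
Formula \eqref{eq_HV_reg} fails at both smallest entries of the filling
$$\begin{ytableau}3&5&3&5\\3&3&5&5\\2&4&5\\2&5&4\end{ytableau}$$
Write $[I\,|\,J]$ for the value of $\rho$ on the rows $I$ and the columns $J$. We apply Theorem \ref{thm_cochordal} repeatedly. First,
$$[12\,|\,4]=[1\,|\,24]=[2\,|\,34]=13,\qquad[34\,|\,23]=15,\qquad[134\,|\,24]=[234\,|\,34]=16.$$
Covering the entries $3$ in all minimal ways gives
$$[12\,|\,1234]=6+13=19,\qquad[1234\,|\,234]=4+\max\{13,15,16\}=20.$$
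So the regularity is $\max\{4,\,1+20,\,2+19\}=21$.

Now delete row $3$. Removing column $1$, then row $1$ and column $2$, and then row $4$ shows that
$$[124\,|\,1234]\ge1+4+3+[2\,|\,34]=21.$$
The filling is unchanged if we simultaneously exchange rows $1,2$, rows $3,4$ and columns $2,3$. So $[123\,|\,1234]\ge21$ as well. At either entry $2$, the right-hand side of \eqref{eq_HV_reg} is therefore at least $22$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm_NP}]
Both problems are in NP: a branch of the recursion in Theorem \ref{thm_cochordal}, given by successive minimal vertex covers and possibly a final biclique, is a certificate.

We reduce from monotone satisfiability, which is NP-complete \cite[Problem LO2]{GJ}. An instance has $N$ Boolean variables, a non-empty set $\mathcal P$ of clauses with only positive literals, and a non-empty set $\mathcal Q$ of clauses with only negative literals. Put $t=|\mathcal P|+|\mathcal Q|$. Take the Young diagram whose rows are, in order,
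\begin{itemize}
\item rows $u_1,\ldots,u_N$ of length $N+t+|\mathcal P|$;
\item $t$ auxiliary rows of length $N+t$;
\item one row of length $N$ for each clause in $\mathcal Q$.
\end{itemize}
Its columns are, in order, $v_1,\ldots,v_N$, then $t$ auxiliary columns, then one column for each clause in $\mathcal P$. Put $2$ in each box $u_iv_i$. Put $2$ in the box $u_iP$ if the $i$th variable occurs in $P\in\mathcal P$, and in the box $Qv_i$ if it occurs in $Q\in\mathcal Q$. Put $3$ in all other boxes.

Let $A$ be a maximal independent set of $H$. It contains all $2t$ auxiliary vertices. Suppose that it contains $\alpha\le N$ of the vertices $u_i,v_i$ and $\gamma$ clause vertices. All weights of $G[A]$ equal $3$. The $2t+\alpha$ vertices of $A$ that are not clauses span a biclique. A biclique of $G[A]$ containing a column of $\mathcal P$ has all its rows among the $u_i$, so it has at most $\alpha+t+|\mathcal P|\le2t+\alpha$ vertices. The same argument applies to $\mathcal Q$. By Remark \ref{rem_constant},
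$$d(A)=1+\gamma,\qquad|V\setminus A|+\rho(A)=n+2t+1+\alpha-\gamma.$$

If $\gamma=0$, maximality forces $A$ to contain exactly one of $u_i,v_i$ for each $i$, so $\alpha=N$. It also forces every clause vertex to be adjacent in $H$ to a vertex of $A$. Declaring the $i$th variable true when $u_i\in A$ then satisfies all clauses. Conversely, every satisfying assignment gives such a set $A$.

Finally, $\beta\le n-2t$, so $n+1-\beta>1$ and $\beta+1\le n$. By Theorem \ref{thm_cochordal}, each of the conditions $d(V)\le1$ and $\rho(V)\ge n+2t+1+N$ is equivalent to satisfiability.
\end{proof}

\section{Weakly chordal graphs and skew tableau ideals}\label{sec_weakly}

In this section, we prove Theorem \ref{thm_weakly_chordal}. A light subgraph of a weakly chordal graph need not be weakly chordal. We therefore prove a second recursion, again valid for all graphs, in which only induced subgraphs occur. We use the notation $V^\circ$, $m(p)$, $L(p)$ and $\mu(X)$ of the introduction.

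\begin{thm}\label{thm_second}
For every edge-weighted graph, the two formulae of Theorem \ref{thm_weakly_chordal} hold with $R(G)$ replaced by $\{r\mid\h^{r-1}(\D(G[V^\circ]))\ne0\}$.
\end{thm}
\begin{proof}
Call $(\ba,j)$ {\it critical} if $\h^{j-1}(\D_\ba)\ne0$. By Proposition \ref{prop_persistent}, $d(V)$ is the minimum of $|F_\ba|+j$ and $\rho(V)$ is the maximum of $|\ba|+j$ over the critical pairs.

\step{Step 1} Every term gives a bound. Put $a_v=m(v)-1$ on $V^\circ$ and $a_v=\infty$ elsewhere. Then $\ba$ is standard, $U_\ba=\emptyset$, $\D_\ba=\D(G[V^\circ])$ and $|\ba|=\mu(V^\circ)$. This accounts for the terms indexed by $r$.

Let $p\in V^\circ$ and let $(\bc,j)$ be critical for $G-L(p)$. Put
$$a_v=\begin{cases}m(v)-1&\text{if }v\in L(p),\\ \max\{c_p,m(p)\}&\text{if }v=p,\\ c_v&\text{otherwise.}\end{cases}$$
The entry at each $v\in L(p)$ is smaller than every weight at $v$, and every edge of $G-L(p)$ at $p$ has weight greater than $m(p)$. Hence $\ba$ is standard, $F_\ba=F_\bc$ and $U_\ba=U_\bc\cup L(p)$. By Lemma \ref{lem_basic}(1), $\D_\ba=\D_\bc$. Since $|\ba|\ge|\bc|+\mu(L(p))$, we get
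$$d(V)\le d(V\setminus L(p)),\qquad\rho(V)\ge\mu(L(p))+\rho(V\setminus L(p)).$$

\step{Step 2} The bounds are attained. Let $(\ba,j)$ be critical for $G$, and put $X=\{p\in V^\circ\mid a_p\ge m(p)\}$.

Suppose that $X=\emptyset$. Then $U_\ba=\emptyset$ and $F_\ba\subseteq V\setminus V^\circ$. Equality holds because $\D_\ba$ is not a cone. Thus $\D_\ba=\D(G[V^\circ])$ and $|\ba|\le\mu(V^\circ)$. So $|F_\ba|+j$ equals the depth term with $r=j$, and $|\ba|+j$ is at most the regularity term with $r=j$.

Otherwise, choose $p\in X$ with $m(p)$ smallest, and let $q\in L(p)$. Since $\ba$ is standard, $a_q<m(p)$. If $q\in X$, then $m(q)\le a_q<m(p)$, against the choice of $p$. So $a_q\le m(q)-1$. Let $\bc$ be the restriction of $\ba$ to $V\setminus L(p)$. Then $F_\ba=F_\bc$ and $U_\ba=U_\bc\cup L(p)$, so $(\bc,j)$ is critical for $G-L(p)$. Hence
$$|F_\ba|+j\ge d(V\setminus L(p)),\qquad|\ba|+j\le\mu(L(p))+\rho(V\setminus L(p)).$$
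This proves both formulae.
\end{proof}

The depth inequality in Step 1 is also a case of \cite[Lemma 2.15]{HV1}.

The next lemma, on unweighted graphs, is known. Sufficiency is due to Kimura \cite{Ki}, and necessity to Mart\'inez-Bernal, Piz\'a-Morales and Valencia-Bucio \cite{MPV}. It refines the formulae of Woodroofe \cite{Wo} and of Nguyen and Vu \cite{NV} for the regularity and projective dimension. For completeness, we include a proof by the method of two-pairs, which is also used in \cite{NV}. A {\it two-pair} is a pair of non-adjacent vertices such that every induced path between them has two edges. A weakly chordal graph that is not complete has a two-pair \cite{HHM}, and it stays weakly chordal when a two-pair is joined by an edge \cite{SS}.

\begin{lem}\label{lem_Kimura}
Let $G$ be weakly chordal. Then $\h^{r-1}(\D(G))\ne0$ if and only if $V$ is covered by $r$ strongly disjoint bicliques.
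\end{lem}
\begin{proof}
Given such bicliques $B_i$ with edges $e_i$, send each side of $B_i$ to the end of $e_i$ that it contains. This is a simplicial retraction of $\D(G)$ onto $\D(G[e_1\cup\cdots\cup e_r])$, which is a sphere of dimension $r-1$. So $\h^{r-1}(\D(G))\neq0$.

We prove the converse by induction on the number of edges. If there are none, then $V=\emptyset$ and $r=0$. Otherwise, let $e=uv$ be an edge of $G$ that is a two-pair of $\overline G$. The graph $G-e$, obtained by deleting only the edge, is weakly chordal. The set $Z=V\setminus(N_G[u]\cup N_G[v])$ separates $u$ from $v$ in $\overline G$. So $V\setminus Z$ is the vertex set of a biclique $B$ containing $e$. The faces of $\D(G-e)$ that are not in $\D(G)$ are the sets $e\cup\sigma$ with $\sigma\in\D(G[Z])$. This gives an exact sequence
$$\h^{r-1}(\D(G-e))\longrightarrow\h^{r-1}(\D(G))\longrightarrow\h^{r-2}(\D(G[Z])).$$

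If the right-hand term is nonzero, then $Z$ is covered by $r-1$ strongly disjoint bicliques of $G[Z]$, and we add $B$ with the edge $e$. If the left-hand term is nonzero, then $V$ is covered by $r$ strongly disjoint bicliques of $G-e$. They remain strongly disjoint in $G$ unless their matching contains edges $uu'$ and $vv'$. In that case $u,v',u',v$ would be an induced path of $\overline G$ with three edges, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weakly_chordal}]
Apply Theorem \ref{thm_second}, and apply Lemma \ref{lem_Kimura} to $G[V^\circ]$. Induced subgraphs of $G$ are weakly chordal, so the independence of $\kk$ follows by induction on $n$.
\end{proof}

\begin{cor}
Theorem \ref{thm_weakly_chordal} computes the depth and regularity of every skew tableau ideal.
\end{cor}
\begin{proof}
Let $G$ be the graph of a skew diagram. Consider an induced cycle of $G$, let $u$ be its highest row, and let $v,v'$ be the neighbours of $u$ on the cycle, with $v$ to the left of $v'$. Lower rows start weakly further left, so the other neighbour of $v'$ on the cycle is adjacent to $v$. Hence the cycle has length four. Moreover, $G$ is bipartite, while the complement of a cycle of length at least five is not. Thus $G$ is weakly chordal.
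\end{proof}

We end with two remarks.

\begin{rem}
\begin{enumerate}
\item If adjacent edges always have distinct weights, then Corollary \ref{cor_edge} alone computes both invariants, on any graph. In this case $I(G_w)$ is generic, so it is minimally resolved by its Scarf complex \cite{BPS}.
\item The independence of $\kk$ does not extend to Betti numbers, even for rectangles. Given a bipartite graph $H$, fill a rectangle with $1$ on the edges of $H$ and with $2$ elsewhere. The Betti numbers of this tableau ideal in squarefree degrees are those of $I(H)$, which can depend on the characteristic \cite{DK}.
\end{enumerate}
\end{rem}

\end{document}
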